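\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Lifting low-dimensional representations, entry by entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a field $k$ of characteristic $p>0$ and a $(1,e)$-cyclotomic profinite
group $G$, for instance an absolute Galois group. By a theorem of De Clercq
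and Florence, a continuous representation $G\lra\GL_d(k)$ lifts to $\W_2(k)$,
and stably lifts to $\W_{e+1}(k)$, provided that $d\leq 2$, or that $d\leq 4$
and $k=\F_2$.

We give a short proof, which writes the lifts down. It rests on one formula,
which lifts a matrix-valued cocycle on a finite $G$-set. Applied to
$2\times 2$ submatrices of the representation, the formula gives the stable
lift. Applied to the representation itself, and then averaged, it gives the
lift to $\W_2(k)$. The proof uses no cohomology beyond the definition of a
cyclotomic pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a continuous representation
\[\rho:G\lra\GL_d(k)\]
of a profinite group, over a field of characteristic $p>0$. One would like to
know whether it is the reduction of a representation over $\W_r(k)$, the ring
of Witt vectors of length $r$.

For $d=r=2$ and $k$ finite, Khare \cite{K} showed that this is so when $G$ is
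the absolute Galois group of a number field, and Serre pointed out that the
argument applies to every field. De Clercq and Florence \cite[Theorem
6.1]{DCF} extended the result to all fields $k$ and to all $(1,e)$-cyclotomic
groups (Definition \ref{cyclo}). They also obtained stable lifts to
$\W_{e+1}(k)$, and reached dimension $4$ when $k=\F_2$. For absolute Galois
groups and $r=2$, other proofs were given by Khare and Larsen \cite{KL} in
dimension $2$, and by Merkurjev and Scavia \cite[\S3]{MS} in all the above
dimensions. The latter is the simplest earlier treatment that we know of. The
same authors proved that the bounds on $d$ are sharp \cite[Theorem 1.1]{MS}.
See \cite{F} for a survey, and \cite{Sc} for recent results over global
fields.

In both \cite{DCF} and \cite{MS}, one first passes to a subgroup $G_0$ of
index prime to $p$, over which $\rho$ is an extension of a permutation module
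$B$ by a permutation module $A$. Two tasks remain, and each is given its own
tools.
\begin{enumerate}[label=\alph*)]
\item \emph{Lifting over $G_0$.} The extension is translated into a class in
$H^1(G_0,\Hom(B,A))$. This class is lifted (in \cite{DCF}, through Shapiro's
lemma) and translated back. All the identifications have to be compatible with
reduction.
\item \emph{Returning from $G_0$ to $G$.} In \cite{MS}, this uses the
obstruction class in $H^2$ and restriction-corestriction. In \cite{DCF}, it
uses induced modules and a lemma on direct summands, proved with Frobenius
twists and operations on extensions.
\end{enumerate}

The point of this note is that a) and b) are two instances of one elementary
problem: to lift matrices $a(g,z)$, indexed by $g\in G$ and by the points $z$
of a finite $G$-set, while preserving the relation
$a(gh,z)=a(g,hz)\,a(h,z)$. It is solved by the telescoping formula
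\eqref{formula}. In a), the $a(g,z)$ are $2\times 2$ submatrices of $\rho(g)$,
and we put their lifts back in place. In b), they all equal $\rho(g)$, and we
take the arithmetic mean of their lifts.

The whole proof thus consists of three short matrix computations. Its only
outside ingredients are Sylow's theorem and the existence of fixed vectors for
$p$-groups in characteristic $p$. It gives the two lifting theorems of
\cite{DCF} in full (Theorems \ref{perm} and \ref{low} below). Imperfect
fields, the case $e=\infty$ and the case $d=3$ need no separate argument. The
geometric examples of cyclotomic groups given in \cite{DCF} are independent of
these theorems, and we do not return to them.

Much of the material is borrowed. The triangular lift \eqref{kummer} and the
passage to a Sylow subgroup come from the argument of Khare and Serre. The use
of permutation modules is due to De Clercq and Florence. Formula
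\eqref{formula} comes from the classical correspondence between cocycles on
$G/H$ and representations of $H$, which goes back to Frobenius and Mackey (see
\cite[\S4.2]{Z}) and also underlies Shapiro's lemma. The statement of
Proposition \ref{mean} is a case of a theorem of Gasch\"utz \cite{Ga}, whose
proof also averages over cosets. What is proposed here is to let
\eqref{formula} do both tasks, directly on matrices, so that the tools listed
in a) and b) can be dropped.

Section \ref{SecCocycle} contains the formula, and Section \ref{SecMean}
carries out b). Section \ref{SecCyclo} puts the cyclotomic hypothesis in
matrix form. Section \ref{SecPerm} carries out a), and Section \ref{SecLow}
deduces the low-dimensional theorem.

\section{Witt vectors and cocycles on finite \texorpdfstring{$G$}{G}-sets}
\label{SecCocycle}

Throughout, $G$ is a profinite group and $k$ is a field of characteristic
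$p>0$. The ring $\W_r(k)$ is discrete for finite $r$, and $\W_\infty(k)=\W(k)$
has the inverse limit topology. We need two standard facts, valid for every
$k$: the ring $\W_r(k)$ is local with residue field $\W_1(k)=k$, and the
maximal ideal of $\W_2(k)$ has square zero. By the first one, a matrix over
$\W_r(k)$ is invertible as soon as its reduction is.

Representations and actions on finite sets are always continuous. A
\emph{lift} of a representation $G\lra\GL_d(k)$ to $\W_r(k)$ is a
representation $G\lra\GL_d(\W_r(k))$ reducing to it. Since invertible matrices
lift, the existence of a lift does not depend on the choice of a basis.

\begin{defi}
Let $Z$ be a finite $G$-set, and let $R=\W_r(k)$, with
$r\in\N^*\cup\{\infty\}$. A cocycle on $Z$, over $R$, is a continuous map
$a:G\times Z\lra\GL_d(R)$ such that
\[a(gh,z)=a(g,hz)\,a(h,z)\qquad\text{for all } g,h\in G,\ z\in Z.\]
\end{defi}

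This condition concerns each orbit of $Z$ separately. It implies that
$a(\cdot,z)$ restricts to a representation of the stabilizer of $z$.

\begin{lem}\label{key}
Let $a$ be a cocycle over $k$, on a transitive finite $G$-set $Z$. Let
$o\in Z$, with stabilizer $H$, and suppose that the representation
$a(\cdot,o)$ of $H$ has a lift $\sigma:H\lra\GL_d(R)$. For each $z\in Z$,
choose $t_z\in G$ with $t_zo=z$, and any matrix $u_z\in\GL_d(R)$ reducing to
$a(t_z,o)$. Then
\begin{equation}\label{formula}
\tilde a(g,z):=u_{gz}\;\sigma\bigl(t_{gz}^{-1}\,g\,t_z\bigr)\;u_z^{-1}
\end{equation}
is a cocycle over $R$, which reduces to $a$.
\end{lem}

\begin{proof}
The element $s=t_{gz}^{-1}gt_z$ fixes $o$, so $\tilde a$ is well defined. It
is continuous because $g\mapsto gz$ is locally constant. In the product
$\tilde a(g,hz)\,\tilde a(h,z)$, the factors $u_{hz}$ cancel, then the factors
$t_{hz}$ cancel, and $\tilde a(gh,z)$ remains. Finally, applying $a(\cdot,o)$
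to the equality $gt_z=t_{gz}s$ gives
\[a(g,z)\,a(t_z,o)=a(t_{gz},o)\,a(s,o),\]
which says that $\tilde a(g,z)$ reduces to $a(g,z)$.
\end{proof}

\section{From stable lifting to lifting}\label{SecMean}

\begin{defi}[{\cite[Definition 3.1]{DCF}}]
A representation of $G$ over $k$ stably lifts to $\W_r(k)$ if its restriction
to some open subgroup of index prime to $p$ lifts to $\W_r(k)$.
\end{defi}

In \cite{DCF}, lifting to $\W_r(k)$ is called lifting to $p^r$-torsion
coefficients.

\begin{prop}\label{mean}
If $\rho:G\lra\GL_d(k)$ stably lifts to $\W_2(k)$, then it lifts to $\W_2(k)$.
\end{prop}

\begin{proof}
Suppose that $\rho$ lifts on an open subgroup $G_0$, of index $n$ prime to
$p$. By Lemma \ref{key}, the cocycle $a(g,z):=\rho(g)$ on $Z=G/G_0$ is the
reduction of a cocycle $\tilde a$ over $\W_2(k)$. Set
\[\tilde\rho(g):=\frac1n\sum_{z\in Z}\tilde a(g,z).\]
This matrix depends continuously on $g$. It reduces to $\rho(g)$, hence is
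invertible. Two matrices over $\W_2(k)$ which reduce to $0$ have product $0$,
so that
\[\bigl(\tilde a(g,hz)-\tilde\rho(g)\bigr)
  \bigl(\tilde a(h,z)-\tilde\rho(h)\bigr)=0.\]
Expanding, we find
\[\tilde a(gh,z)=\tilde a(g,hz)\,\tilde\rho(h)+\tilde\rho(g)\,\tilde a(h,z)
  -\tilde\rho(g)\,\tilde\rho(h).\]
Take the mean over $z$. As $z\mapsto hz$ permutes $Z$, the result is
$\tilde\rho(gh)=\tilde\rho(g)\,\tilde\rho(h)$.
\end{proof}

\section{Cyclotomic pairs and triangular matrices}\label{SecCyclo}

Let $e\in\N^*\cup\{\infty\}$, with $\infty+1=\infty$. In the rest of the text,
$R=\W_{e+1}(k)$.

\begin{defi}[{\cite[Definition 4.3]{DCF}}]\label{cyclo}
Let $\chi:G\lra R^\times$ be a continuous character, with reduction
$\bar\chi:G\lra k^\times$. The pair $(G,\chi)$ is $(1,e)$-cyclotomic if, for
all open subgroups $H$ of $G$, reduction induces a surjection in continuous
cohomology
\[H^1(H,R(\chi))\lra H^1(H,k(\bar\chi)).\]
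The group $G$ is $(1,e)$-cyclotomic, relatively to $k$, if such a $\chi$
exists.
\end{defi}

Let $(G,\chi)$ be such a pair, and let $H$ be an open subgroup of
$\Ker(\bar\chi)$. Coboundaries of $H$ with values in $k$ are zero. The
definition therefore says that each continuous homomorphism $c:H\lra k$ is the
reduction of a continuous map $\tilde c:H\lra R$ satisfying
$\tilde c(gh)=\tilde c(g)+\chi(g)\tilde c(h)$. In matrix form:
\begin{equation}\label{kummer}
\text{each representation }\begin{pmatrix}1&c\\0&1\end{pmatrix}
\text{ of $H$ over $k$ has a lift }
\begin{pmatrix}\chi&\tilde c\\0&1\end{pmatrix}\text{ to }R.
\end{equation}
This is the only property of $(G,\chi)$ that will be used.

\begin{rem}\label{galois}
Here is the classical reason why \eqref{kummer} holds for $G=\Gal(F_s/F)$,
with $e=\infty$ and any $k$. Having finite image, $c$ is a $k$-linear
combination of continuous homomorphisms $H\lra\F_p$, so it is enough to treat
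$k=\F_p$.

If $F$ has characteristic different from $p$, let $\chi$ be the $p$-adic
cyclotomic character, and let $(\zeta_i)_{i\geq1}$ be a compatible system of
primitive $p^i$-th roots of unity. By Kummer theory, there is
$\alpha_1\in F_s^\times$ with $h\alpha_1=\zeta_1^{c(h)}\alpha_1$ for $h\in H$.
Extract roots $\alpha_{i+1}^p=\alpha_i$, and define $\tilde c(h)\in\Z_p$ by
$h\alpha_i=\zeta_i^{\tilde c(h)}\alpha_i$ for all $i$.

If $F$ has characteristic $p$, take $\chi=1$. Then $c$ lifts to $\Z_p$ because
$H$ has cohomological $p$-dimension at most $1$ \cite[II.2.2]{Se}.
\end{rem}

\section{Lifting extensions of permutation modules}\label{SecPerm}

A permutation module is a representation having a basis which is permuted by
the group. The next statement is \cite[Theorem 5.2]{DCF}.

\begin{thm}\label{perm}
Let $G$ be $(1,e)$-cyclotomic relatively to $k$, and let $V$ be a
finite-dimensional representation of $G$ over $k$. Suppose that, over an open
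subgroup $G_0$ of index prime to $p$, there is an exact sequence
\[0\lra A\lra V\lra B\lra 0,\]
where $A$ and $B$ are permutation modules. Then $V$ stably lifts to
$\W_{e+1}(k)$, and lifts to $\W_2(k)$.
\end{thm}

\begin{proof}
Let $\chi$ be as in Definition \ref{cyclo}. A finite subgroup of $k^\times$
has order prime to $p$, so we may shrink $G_0$ to $G_0\cap\Ker(\bar\chi)$. Let
$(v_y)_{y\in Y}$ be a permuted basis of $A$, and let $(v_x)_{x\in X}$ be
vectors of $V$ mapping to a permuted basis of $B$. Together they form a basis
of $V$. Let $G_0$ act diagonally on $Z=X\times Y$.

Over either of the rings $k$ and $R$, consider a continuous character $\theta$
of $G_0$ and a continuous function $c$ on $G_0\times Z$. They define
automorphisms $M(g)$ of the free module with basis $(v_y,v_x)$, depending
continuously on $g\in G_0$:
\begin{equation}\label{shape}
M(g)\,v_y=\theta(g)\,v_{gy},\qquad
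M(g)\,v_x=v_{gx}+\sum_{y\in Y}c(g,x,y)\,v_{gy}.
\end{equation}
We have $M(g)M(h)\,v_y=M(gh)\,v_y$, and
\[M(g)M(h)\,v_x=v_{ghx}
 +\sum_{y\in Y}\bigl(c(g,hx,hy)+\theta(g)\,c(h,x,y)\bigr)\,v_{ghy}.\]
Hence $M$ is multiplicative if and only if
$c(gh,z)=c(g,hz)+\theta(g)\,c(h,z)$ for all $g,h,z$. In other words,
\emph{$M$ is a representation if and only if its $2\times2$ submatrices}
\[a(g,z):=\begin{pmatrix}\theta(g)&c(g,z)\\0&1\end{pmatrix}\]
\emph{form a cocycle on $Z$.}

The action of $G_0$ on $V$ has the shape \eqref{shape}, over $k$ and with
$\theta=1$. Let $a$ be its cocycle. Apply Lemma \ref{key} to each $G_0$-orbit
in $Z$, with
\[\sigma=\begin{pmatrix}\chi&*\\0&1\end{pmatrix}
 \text{ given by \eqref{kummer}},\qquad
 u_z=\begin{pmatrix}\chi(t_z)&*\\0&1\end{pmatrix}.\]
The $u_z$ can be so chosen because $\bar\chi=1$ on $G_0$. Multiplying out the
diagonals in \eqref{formula}, we see that the resulting cocycle over $R$ has
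the form
\[\tilde a(g,z)=\begin{pmatrix}\chi(g)&\tilde c(g,z)\\0&1\end{pmatrix},\]
where $\tilde c$ reduces to $c$. Therefore \eqref{shape}, with
$(\chi,\tilde c)$ in place of $(\theta,c)$, is a representation of $G_0$ over
$R$ lifting $V$. This is the required stable lift. Reducing it to $\W_2(k)$
and applying Proposition \ref{mean} gives the last assertion.
\end{proof}

\section{Application to low-dimensional representations}\label{SecLow}

We can now recover \cite[Theorem 6.1]{DCF}.

\begin{thm}\label{low}
Let $k$ be any field of characteristic $p$, let $e\in\N^*\cup\{\infty\}$, and
let $G$ be $(1,e)$-cyclotomic relatively to $k$. Suppose that $d\leq2$, or
that $k=\F_2$ and $d\leq4$. Then every continuous representation
\[\rho:G\lra\GL_d(k)\]
lifts to $\W_2(k)$, and stably lifts to $\W_{e+1}(k)$.
\end{thm}

\begin{proof}
Let $G_0$ be the preimage of a Sylow $p$-subgroup of the finite group
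$\rho(G)$. It is open, of index prime to $p$. A finite $p$-group acting
linearly on a non-zero $k$-vector space fixes a non-zero vector \cite[\S8.3,
Proposition 26]{Se2}. By induction, $G_0$ acts by upper unitriangular matrices
in some basis of $V=k^d$.

Let $A$ be the span of the first $\lfloor d/2\rfloor$ basis vectors, and let
$B=V/A$. Each of these $G_0$-modules is either trivial of dimension at most
$1$, or a plane over $\F_2$ with a non-zero fixed vector. In the second case,
the two other non-zero vectors of the plane form a permuted basis. Thus
Theorem \ref{perm} applies.
\end{proof}

By Remark \ref{galois}, the conclusions hold for the absolute Galois group of
every field, with $e=\infty$.

\begin{rem}
For $d=2$, the set $X\times Y$ is a point, and the construction fits on one
line. Take $G_0\subset\Ker(\bar\chi)$ as in the proofs above, and a basis in
which $\rho|_{G_0}$ is unitriangular. Let $\sigma$ be the lift \eqref{kummer}
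of $\rho|_{G_0}$, reduced to $\W_2(k)$. Choose coset representatives $t_z$,
and arbitrary matrices $u_z$ over $\W_2(k)$ reducing to $\rho(t_z)$. A lift of
$\rho$ to $\W_2(k)$ is then
\[\tilde\rho(g)=\frac1{[G:G_0]}\sum_{z\in G/G_0}
 u_{gz}\;\sigma\bigl(t_{gz}^{-1}\,g\,t_z\bigr)\;u_z^{-1}.\]
\end{rem}

\end{document}
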